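# A short proof of the Qian–Murphy performance guarantee for individualized treatment rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qian and Murphy (2011) bounded the loss in Value of a treatment rule estimated by $\ell_1$-penalized least squares in a possibly misspecified linear model. We give a short, self-contained proof of both forms of their theorem, under the original hypotheses. The key observation is that the gradient of the *population* risk at the estimator is small and has signs opposite to those of the estimated coefficients. Both oracle inequalities then follow at once, one coordinate at a time. The proof also gives smaller constants and removes the restriction on the comparison vector.

## 1. Setting and result

We observe $n\ge2$ independent copies of $(X,A,R)$, where the treatment $A$ takes finitely many values. Put
$$Q_0(X,A)=E(R\mid X,A),\qquad T_0=Q_0-E(Q_0\mid X),\qquad \varepsilon=R-Q_0 .$$
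The Value of a rule $d$ is $V(d)=E\,Q_0(X,d(X))$. It is maximized by any rule $d_0$ with $d_0(x)\in\arg\max_aQ_0(x,a)$.

Let $\Phi=(\phi_1,\dots,\phi_J)$ be a row of functions of $(x,a)$, and let $E_n$ denote the sample mean. Define
$$L(\theta)=E(R-\Phi\theta)^2,\qquad L_n(\theta)=E_n(R-\Phi\theta)^2,\qquad \hat\sigma_j=(E_n\phi_j^2)^{1/2}.$$
Let $\theta^*$ minimize $L$. The estimator $\hat\theta$ is any minimizer of
$$F(\theta)=L_n(\theta)+\lambda\sum_j\hat\sigma_j|\theta_j|,$$
and the estimated rule satisfies $\hat d(x)\in\arg\max_a\Phi(x,a)\hat\theta$. In expressions involving $\hat\theta$ or $\hat d$, the expectation $E$ is over a new observation.

Rescaling $\phi_j$, and $\theta_j$ inversely, changes neither the fitted functions, the penalty nor the supports. We therefore normalize $E\phi_j^2=1$. Write
$$r=\sqrt{\log(Jn)/n},\qquad \Sigma=E\,\Phi^T\Phi,\qquad \hat\Sigma=E_n\Phi^T\Phi .$$

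The hypotheses of [1, Theorem 4.1] are as follows.

* **(H1)** The error $\varepsilon$ is independent of $(X,A)$, and $E|\varepsilon|^l\le l!\,c^{l-2}\sigma^2/2$ for all integers $l\ge2$.
* **(H2)** $\max_j\|\phi_j\|_\infty\le U$ and $\|Q_0-\Phi\theta^*\|_\infty\le\eta$.
* **(H3)** The smallest eigenvalue of $\Sigma$ is $\beta>0$.
* **(H4)** $n\ge24U^2\log(Jn)$ and $\lambda\ge82Mr$, where $M=\max\{c,\sigma,\eta\}>0$. Moreover, the following set is nonempty:
$$\Theta_n=\Big\{\theta:\ \|\Phi(\theta-\theta^*)\|_\infty\le\eta,\ \ \|\Sigma(\theta-\theta^*)\|_\infty\le11\eta r,\ \ \|\theta\|_0\le\frac{\beta}{489Ur}\Big\}.$$
* **(H5)** $P(A=a\mid X=x)\ge1/S$ for all $x,a$. For some $C>0$ and $\alpha\ge0$, we have $P(\operatorname{gap}(X)\le t)\le Ct^\alpha$ for all $t>0$. Here $\operatorname{gap}(x)$ is the difference between the two largest distinct values of $T_0(x,\cdot)$, or $+\infty$ if that function is constant.

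The theorem has two forms. Each is specified by a target $G$ and a block $B$ of coordinates.

* **Case Q (conditional mean).** $G=Q_0$ and $B=\{1,\dots,J\}$.
* **Case T (treatment effect).** $G=T_0$, and $B$ indexes the basis functions that involve the treatment. In this case one also assumes $E(\phi_j\mid X)=0$ for $j\in B$.

In either case put
$$D(\theta)=E(\Phi_B\theta_B-G)^2,\qquad\text{where }\ \Phi_B\theta_B=\sum_{j\in B}\phi_j\theta_j .$$
In Case Q this is the excess prediction error $L(\theta)-E(R-Q_0)^2$.

**Theorem.** *Assume (H1)–(H5). In either case, with probability at least $1-4/n^2$,*
$$D(\hat\theta)\le\min_{\theta\in\mathbb R^J}\Big\{D(\theta)+\|\theta_B\|_0\,\frac{\lambda^2}{\beta}\Big\}=:\mathcal E \tag{1}$$
*and*
$$V(d_0)-V(\hat d)\le\big(2^{1+2\alpha}S^{1+\alpha}C\big)^{1/(2+\alpha)}\,\mathcal E^{(1+\alpha)/(2+\alpha)}. \tag{2}$$

Case Q of (2) implies Theorem 4.1 of [1], Case T implies Theorem 4.2, and (1) implies Theorem 4.3. The statements compare as follows.

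| | Qian–Murphy | This paper |
|---|---|---|
| Minimum taken over | $\Theta_n$ | all of $\mathbb R^J$ |
| Constant in the sparsity term | 3 in Case Q, 5 in Case T | 1 in both |
| Power of 2 in (2) | $2^{2+3\alpha}$ | $2^{1+2\alpha}$ |
| Failure probability | $1/n$ | $4/n^2$ |

Since $U\ge1$, (H4) forces $n\ge24\log2>4$, so $4/n^2<1/n$. For $n=1$ the original statement is vacuous.

## 2. Previous work and what is new

Qian and Murphy [1] specialize a general oracle inequality, their Theorem A.1, which rests on five lemmas proved in a supplement. Three are concentration bounds. The fourth bounds the $\ell_1$ error and the prediction distance of the whole coefficient vector, using a compatibility condition on a cone. The fifth gives separate bounds for the treatment block, which requires controlling an empirical cross term between the blocks.

Other work gives streamlined proofs of related oracle inequalities with leading constant one.

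* Koltchinskii, Lounici and Tsybakov [2] argue from first-order optimality. For random designs, their estimator uses the population Gram matrix.
* Van de Geer [3, Theorem 7.1] and Elsener and van de Geer [4, Theorem 2.1] give a general "two point inequality" method. It bounds the whole risk, once an empirical process condition has been verified.
* Bellec, Dalalyan, Grappin and Paris [5] treat bounded responses and variants of the Lasso that use unlabeled data. They also survey the random-design literature.

These results do not directly give the treatment-block bound. I know of no simpler published proof of the Qian–Murphy theorem under its own hypotheses.

The new point here is to reduce both cases to two coordinatewise facts about $g=\nabla L(\hat\theta)$:
$$|g_j|\le2\lambda\qquad\text{and}\qquad g_j\hat\theta_j\le0\qquad\text{for every }j. \tag{$*$}$$
These facts mention no comparison vector, and they can be summed over any block. Thus no second analysis is needed for the treatment effect, and no cross term has to be estimated. The proof uses no cone and no empirical restricted eigenvalue. Its only probabilistic input is one Chernoff bound, proved below.

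The remaining ingredients are standard. Localization by convexity appears, for example, in [6], and expanding the risk at the estimator is the device of [2–4]. Ye and Zhang [7] exploit the signs of the *empirical* gradient. Step 5 below is Qian and Murphy's margin argument, with a factor of two saved.

## 3. Proof of the theorem

Fix any $\theta^\circ\in\Theta_n$, and put $s=\|\theta^\circ\|_0$ and $\omega=8Ur/3$. By (H4),
$$Ur<\frac14,\qquad \omega\le\sqrt{\frac8{27}}<\frac59,\qquad \frac{s\,\omega}{\beta}\le\frac8{1467}<\frac1{144}. \tag{3}$$
We shall twice use the inequality
$$2\lambda|x|-\beta x^2\le\lambda^2/\beta\qquad(x\in\mathbb R). \tag{4}$$

### Step 1. One tail bound

Suppose $E|Z|^l\le l!\,U^{l-2}/2$ for all $l\ge2$. Then
$$\log Ee^{rZ}\le Ee^{rZ}-1\le rEZ+\frac{r^2}{2(1-Ur)}\le rEZ+\frac{2r^2}3 .$$
Markov's inequality, applied to $\exp(\pm nr(E_n-E)Z)$, gives
$$P\big(|(E_n-E)Z|>8r/3\big)\le2e^{-2nr^2}=2/(Jn)^2 .$$

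The moment condition holds for each of the $J^2+J$ variables
$$\phi_j\phi_k/U\qquad\text{and}\qquad\phi_j(R-\Phi\theta^\circ)/(3M).$$
Indeed, $E|\phi_j|^l\le U^{l-2}$ and $|\phi_k|\le U$. Also $|R-\Phi\theta^\circ|\le|\varepsilon|+2M$. This last variable is independent of $\phi_j$, and its $l$-th moment is at most $l!\,(3M)^l/2$ by Minkowski's inequality.

Hence, with probability at least $1-4/n^2$,
$$\max_{j,k}|\hat\Sigma_{jk}-\Sigma_{jk}|\le\omega,\qquad \|\nabla L_n(\theta^\circ)-\nabla L(\theta^\circ)\|_\infty\le16Mr\le\lambda/5. \tag{5}$$
We work on this event from now on. We have $|\hat\sigma_j^2-1|<5/9$, and $\|\nabla L(\theta^\circ)\|_\infty=2\|\Sigma(\theta^\circ-\theta^*)\|_\infty\le22Mr$. Therefore
$$2/3\le\hat\sigma_j\le4/3,\qquad\|\nabla L_n(\theta^\circ)\|_\infty\le38Mr\le\lambda/2. \tag{6}$$

### Step 2. The estimator is close to $\theta^\circ$

By (H3) and (5), $h^T\hat\Sigma h\ge\beta\|h\|_2^2-\omega\|h\|_1^2$ for every $h$. Expanding the quadratic $L_n$ at $\theta^\circ$ gives
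$$F(\theta^\circ+h)-F(\theta^\circ)\ge\sum_j\Big[\beta h_j^2-\frac\lambda2|h_j|+\lambda\hat\sigma_j\big(|\theta_j^\circ+h_j|-|\theta_j^\circ|\big)\Big]-\omega\|h\|_1^2 .$$
If $\theta_j^\circ=0$, the bracket is at least $\lambda|h_j|/6$. Otherwise it is at least $\beta h_j^2-\frac{11}6\lambda|h_j|$, which by (4) is at least $\lambda|h_j|/6-\lambda^2/\beta$. Thus
$$F(\theta^\circ+h)-F(\theta^\circ)\ge\frac\lambda6\|h\|_1-\omega\|h\|_1^2-\frac{s\lambda^2}\beta .$$
On the sphere $\|h\|_1=\lambda/(12\omega)$, the right side equals $\lambda^2\big(\frac1{144\omega}-\frac s\beta\big)$, which is positive by (3). By convexity, $F\le F(\theta^\circ)$ on the segment from $\theta^\circ$ to $\hat\theta$. That segment therefore cannot reach the sphere, and
$$\|\hat\theta-\theta^\circ\|_1<\lambda/(12\omega). \tag{7}$$

### Step 3. The signs of the population gradient

Let $g=\nabla L(\hat\theta)$ and $\hat g=\nabla L_n(\hat\theta)$. Both gradients are affine, so
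$$\hat g-g=\nabla L_n(\theta^\circ)-\nabla L(\theta^\circ)+2(\hat\Sigma-\Sigma)(\hat\theta-\theta^\circ).$$
By (5)–(7),
$$|\hat g_j-g_j|\le\lambda/5+\lambda/6<2\lambda/3\le\lambda\hat\sigma_j .$$
Optimality of $\hat\theta$ in coordinate $j$ gives $|\hat g_j|\le\lambda\hat\sigma_j\le4\lambda/3$, so $|g_j|\le2\lambda$. If $\hat\theta_j\ne0$, optimality gives $\hat g_j=-\lambda\hat\sigma_j\operatorname{sign}\hat\theta_j$, so $g_j$ has the same sign as $\hat g_j$. This proves $(*)$.

### Step 4. Both oracle inequalities

The difference $(R-\Phi\hat\theta)-(G-\Phi_B\hat\theta_B)$ equals $\varepsilon$ in Case Q, and $\varepsilon$ plus a function of $X$ in Case T. In both cases it is orthogonal to every $\phi_j$ with $j\in B$. Hence
$$g_j=2E\big[\phi_j(\Phi_B\hat\theta_B-G)\big]\qquad(j\in B).$$
Take any $\theta\in\mathbb R^J$ and put $h=\hat\theta-\theta$. Expanding the square,
$$D(\hat\theta)-D(\theta)=\sum_{j\in B}g_jh_j-E(\Phi_Bh_B)^2. \tag{8}$$
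By (H3), this is at most $\sum_{j\in B}(g_jh_j-\beta h_j^2)$. Now apply $(*)$. A term with $\theta_j=0$ is at most $g_j\hat\theta_j\le0$. Every other term is at most $\lambda^2/\beta$, by (4). This proves (1).

### Step 5. From squared error to Value

Put $f=\Phi_B\hat\theta_B$ and $e=f-G$. The functions $f$ and $G$ differ from $\Phi\hat\theta$ and $Q_0$, respectively, by functions of $x$ alone. So $\hat d(x)$ maximizes $f(x,\cdot)$, and $V(d_0)-V(\hat d)=E\Delta$, where
$$0\le\Delta:=G(X,d_0(X))-G(X,\hat d(X))\le e(X,\hat d(X))-e(X,d_0(X)).$$
If $\Delta>0$, the two treatments are distinct. Consequently
$$\Delta^2\le2\sum_ae(X,a)^2\le2S\,E(e^2\mid X),\qquad\text{so}\qquad \mu:=E\Delta^2\le2S\,D(\hat\theta).$$

For every $t>0$ we have $\Delta\le\Delta^2/t+(t/4)\mathbf 1\{0<\Delta\le t\}$. A positive $\Delta$ is at least $\operatorname{gap}(X)$, so (H5) gives
$$E\Delta\le\mu/t+Ct^{1+\alpha}/4 .$$
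If $\mu=0$, there is nothing to prove. Otherwise take $t=(4\mu/C)^{1/(2+\alpha)}$ to obtain
$$E\Delta\le(2^\alpha C)^{1/(2+\alpha)}\mu^{(1+\alpha)/(2+\alpha)} .$$
Since $\mu\le2S\mathcal E$ by (1), this proves (2). ∎

## Appendix. The general version follows by the same method

The proof of the main theorem is complete. This appendix shows that the simplification does not depend on exact sparsity or on positive definiteness: the same steps give the general Theorem A.1 of [1].

Keep (H1), the normalization, the bound $\|\phi_j\|_\infty\le U$, and Case Q or Case T. Fix $0\le\gamma<1/2$, $t>0$, $\beta>0$ and $\rho\ge0$ with $\rho\beta\le1$. Put $\kappa=(1-2\gamma)/3\in(0,1/3]$.

Fix a vector $\theta^\circ$ and sets $I\subseteq\{1,\dots,J\}$ and $I_B\subseteq B$, of sizes $m$ and $m_B$, such that
$$\sum_{j\notin I}|\theta_j^\circ|\le\tau:=\rho m\lambda,\qquad\sum_{j\in B\setminus I_B}|\theta_j^\circ|\le\tau_B:=\rho m_B\lambda .$$
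In Case Q take $I_B=I$. For a vector $h$ write
$$u=\sum_{j\in I}|h_j|,\qquad u_B=\sum_{j\in I_B}|h_j|,\qquad v=\sum_{j\notin I}|\theta_j^\circ+h_j| .$$
Finally, put
$$w=U^2-1+\frac{5\kappa}9,\qquad z=\frac{\log(6J)+t}n,\qquad q=\frac{2U^2[\log(3J(J+1))+t]}n,$$
and redefine $\omega=\big(\sqrt{1/9+1/q}-1/3\big)^{-1}$. Rationalizing shows that $\omega\ge\sqrt q+q/3$.

Assume the following.

* **(a)** $\|Q_0-\Phi\theta^\circ\|_\infty\le H$ and $\|\nabla L(\theta^\circ)\|_\infty\le2\gamma\lambda$.
* **(b)** If $m>0$, every $h$ with $\kappa v\le(2-\kappa)(u+\tau)$ satisfies
$$m\,E(\Phi h)^2\ge\beta(u^2-\tau^2),\qquad m_B\,E(\Phi_Bh_B)^2\ge\beta(u_B^2-\tau_B^2).$$
* **(c)** The parameters satisfy
$$\frac{\log(2J)}n\le\frac{2\kappa^2}{3w},\qquad \frac{m\omega}\beta\le\frac{3\kappa^2}{40},\qquad \kappa\lambda\ge\frac83\max\{3c,2H\}Uz+4\max\{\sigma,H\}\sqrt{2z}.$$

Under the hypotheses of [1, Theorem A.1], every member of its oracle set satisfies (a)–(c) with $H=\eta_{1,n}+\eta_{2,n}$. We read Assumption A.4 of [1] with the same cone as Assumption A.3; a normalizing weight is omitted in the printed formula.

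**Proposition.** *With probability at least $1-e^{-13n\kappa^2/(18w)}-e^{-t}$,*
$$D(\hat\theta)\le D(\theta^\circ)+(1+\rho\beta)^2\,m_B\lambda^2/\beta .$$

**Proof.** *Concentration.* We use Bernstein's inequality [8, Theorem 2.10 and Corollary 2.11]. Suppose $EZ^2\le\nu$ and $EZ_+^l\le l!\,\nu b^{l-2}/2$ for all $l\ge3$. Then, for $y>0$,
$$P\big((E_n-E)Z\ge\sqrt{2\nu y}+by\big)\le e^{-ny},\qquad P\big((E_n-E)Z\ge y\big)\le e^{-ny^2/(2\nu+2by)}.$$
If $Z\le K$, one may take $b=K/3$. We apply this three times.

1. For $1-\phi_j^2$ take $(\nu,b)=(U^2-1,1/3)$ and deviation $5\kappa/3$. For $\phi_j^2-1$ take $(\nu,b)=(w,w/3)$ and deviation $2\kappa$. Each tail is at most $e^{-25n\kappa^2/(18w)}$. By (c), $\max_j|\hat\sigma_j-1|\le\kappa$, except with probability at most $e^{-13n\kappa^2/(18w)}$.
2. For $\pm\phi_j\phi_k$ with $j\le k$, take $(\nu,b)=(U^2,U^2/3)$. Then $\max_{j,k}|\hat\Sigma_{jk}-\Sigma_{jk}|\le\sqrt q+q/6\le\omega$, except with probability at most $e^{-t}/3$.
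3. For $\pm\phi_j\varepsilon$ take $(\sigma^2,cU)$, and for $\pm\phi_j(Q_0-\Phi\theta^\circ)$ take $(H^2,HU/3)$. Except with probability at most $2e^{-t}/3$,
$$\|\nabla L_n(\theta^\circ)-\nabla L(\theta^\circ)\|_\infty\le2(\sigma+H)\sqrt{2z}+2(c+H/3)Uz\le\kappa\lambda .$$

*Localization.* On these events $\|\nabla L_n(\theta^\circ)\|_\infty\le(1-2\kappa)\lambda$. Also $\|h\|_1\le u+v+\tau$. Expanding as in Step 2, every $h$ with $F(\theta^\circ+h)\le F(\theta^\circ)$ satisfies
$$0\ge h^T\hat\Sigma h+\lambda\big[\kappa v-(2-\kappa)(u+\tau)\big]\ge\tfrac12h^T\hat\Sigma h+\kappa\lambda\|h\|_1-2\lambda(u+\tau).$$
If $m=0$, this forces $\hat\theta=\theta^\circ$, and we are done. Otherwise the first inequality shows that (b) applies to $h$. The second then gives
$$\kappa\lambda\|h\|_1-\frac\omega2\|h\|_1^2\le2\lambda(u+\tau)-\frac{\beta(u^2-\tau^2)}{2m}\le\frac{(2+\rho\beta)^2m\lambda^2}{2\beta}\le\frac{27\kappa^2\lambda^2}{80\,\omega}.$$
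At $\|h\|_1=\kappa\lambda/(2\omega)$ the left side would equal $30\kappa^2\lambda^2/(80\omega)$. By convexity, $\|\hat\theta-\theta^\circ\|_1<\kappa\lambda/(2\omega)$.

*Conclusion.* As in Step 3, $|\hat g_j-g_j|\le2\kappa\lambda\le\lambda\hat\sigma_j$ and $|g_j|\le(1+3\kappa)\lambda\le2\lambda$. Thus $(*)$ holds. Apply identity (8) with $h=\hat\theta-\theta^\circ$. For $j\in B\setminus I_B$ we have $g_jh_j\le2\lambda|\theta_j^\circ|$, so
$$D(\hat\theta)-D(\theta^\circ)\le2\lambda(u_B+\tau_B)-E(\Phi_Bh_B)^2 .$$
If $m_B=0$, the right side is nonpositive. Otherwise, using (b) and maximizing over $u_B$ bounds it by $(1+\rho\beta)^2m_B\lambda^2/\beta$. ∎

The probability in the proposition is the one in [1, Theorem A.1]. To compare constants, put $x=\rho\beta\in[0,1]$ and
$$y=\frac{12x+2\gamma+5}{2\gamma+19}\ge\frac5{19}(1+2x).$$
Dropping nonnegative terms from the constants $K_n$ and $K_n'$ of that theorem gives
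$$K_n\ge\frac{130}9y^2\ge(1+x)^2,\qquad K_n'\ge\frac{200}9\cdot\frac5{19}\,y\ge\frac32(1+2x)\ge(1+x)^2 .$$
Taking $\theta^\circ$ to be the minimizer in each of its two bounds therefore recovers that theorem.
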